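\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bO}{\boldsymbol{O}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Simple loops in Heckoid orbifolds of arbitrary index]
{Simple loops on 2-bridge spheres in Heckoid orbifolds of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

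\subjclass[2020]{Primary 20F06, 57K10, 57K32}

\begin{abstract}
For every Heckoid orbifold, even or odd, we determine which essential simple
loops on the $2$-bridge sphere are null-homotopic, torsion or peripheral, and
which pairs of them are homotopic. This completes the answer to a question of
Lee and Sakuma, who settled the even case. Their answer extends to the odd case
with exactly two exceptions, both of index $3/2$: an extra homotopy for the
figure-eight knot and a peripheral loop for the trivial knot. For non-integral
slopes we also find all conjugacies between powers of simple loops, allowing both
tunnels to be singular. We give applications to epimorphisms, end invariants and
McShane's identity.
\end{abstract}
\maketitle

\section{Introduction}

Let $r$ be a rational number and let $n\in\frac12\ZZ$ be greater than $1$.
The Heckoid group $G(r;n)$ for the $2$-bridge link $K(r)$ goes back to
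Riley~\cite{Riley}. Following Agol, Lee and Sakuma~\cite{LS1} described it as the
fundamental group of a $3$-orbifold $\bS(r;n)$. The group and the orbifold are
called \emph{even} if $n\in\ZZ$ and \emph{odd} otherwise. Together with the
hyperbolic $2$-bridge link groups, the Heckoid groups exhaust the non-free
Kleinian groups generated by two non-commuting parabolic
transformations~\cite{AOPSY}.

In \cite[Question~2.1]{LS3}, Lee and Sakuma asked for the homotopy
classification in $\bS(r;n)$ of the essential simple loops on the $2$-bridge
sphere, for all $r$ and $n$. They had answered the corresponding question for
link complements in \cite{LSa,LSb}. For even Heckoid orbifolds, they found the
null-homotopic loops in \cite{LS2}, completed the classification in
\cite{LS3,LS4}, and added the trivial knot in \cite{LS5}. Their proofs for
non-integral $r$ apply small cancellation theory to a one-relator presentation of
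$G(r;n)$. No odd Heckoid group has such a presentation
\cite[Proposition~6.8]{LS1}. To our knowledge, only the sufficient conditions of
\cite{LS1} were known in the odd case.

The purpose of this paper is to answer the question for all $r$ and $n$.
The main theorem of \cite{LS3,LS4} turns out to be false, as it stands, for odd
Heckoid orbifolds: the loops of slopes $5/11$ and $3/4$ are homotopic in
$\bS(2/5;3/2)$, although the theorem would separate them. We prove that, up to
symmetry, this is the only failure for non-integral $r$. As consequences, we
extend to all indices the classification of epimorphisms in \cite{LS2}, and we
prove for all indices the description of end invariants and the variation of
McShane's identity which were announced for even Heckoid groups in
\cite[Section~5]{LS0}.

We replace the Heckoid group by a commensurable one-relator quotient of
$\ZZ*\ZZ/2\ZZ$ and study pictures over it (cf.\ \cite{Howie}).
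The plan of bounding the pieces of the relator and then reducing annular diagrams
to two shapes is due to Lee and Sakuma. In place of their induction on continued
fractions, we attach an integer level to each piece and follow how it changes.
The argument treats even and odd indices together, and it also allows the
upper tunnel to be singular.

This paper is organized as follows. Section~\ref{sec:results} states the results.
Section~\ref{sec:presentation} sets up the presentation.
Section~\ref{sec:sc} proves a structure theorem for pictures, and
Section~\ref{sec:technical} contains two technical lemmas.
Sections~\ref{sec:proof1} and~\ref{sec:proof2} prove Theorem~\ref{thm:general}
and Main Theorem~\ref{thm:main}, and Section~\ref{sec:applications} gives the
applications.

\section{Main results}\label{sec:results}

We use the notation of \cite{LS1}. Let $\bT$, $\bS$ and $\bO$ be the quotients of
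$\RR^2-\ZZ^2$ by, respectively, the translation group $\ZZ^2$, the group generated
by the $\pi$-rotations about the points of $\ZZ^2$, and the group generated by the
$\pi$-rotations about the points of $(\frac12\ZZ)^2$.
The once-punctured torus $\bT$ and the four-punctured sphere $\bS$ are regular
coverings of the orbifold $\bO$. A generic line of slope
$s\in\QQQ=\QQ\cup\{\infty\}$ gives simple loops $\beta_s$ in $\bT$ and $\alpha_s$ in
$\bS$, and $\alpha_s=\beta_s^2$ in $\pi_1(\bO)$.
The Heckoid group $G(r;n)=\pi_1(\bS(r;n))$ is the image of $\pi_1(\bS)$ in
\[
\pi_1(\bO)/\ncl{\beta_\infty^2,\ \beta_r^{2n}}
\]
(see \cite[Proposition~3.1 and Definition~3.2]{LS1}).

For group elements $u$ and $v$, write $u\sim v$ if $u$ is conjugate to $v$ or
$v^{-1}$. Loops are unoriented, so $\alpha_s$ and $\alpha_{s'}$ are
\emph{homotopic} in $\bS(r;n)$ if $\alpha_s\sim\alpha_{s'}$ in $G(r;n)$.
A loop is \emph{torsion} if it is nontrivial and has finite order.
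It is \emph{peripheral} if it is conjugate to a nonzero power of a meridian,
that is, of a loop around a puncture of $\bS$.

\begin{question}[{\cite[Question~2.1]{LS3}}]
{\rm Decide when $\alpha_s$ is null-homotopic, torsion or peripheral in
$\bS(r;n)$, and when $\alpha_s$ and $\alpha_{s'}$ are homotopic there.}
\end{question}

Let $\Gamma_\infty$ be the group generated by $s\mapsto -s$ and $s\mapsto 2-s$.
Let $C_r(m)$ be the cyclic group generated by the parabolic automorphism of the
Farey tessellation which fixes $r$ and shifts its neighbors by $m$ steps.
Put $\Gamma(r;n)=\langle\Gamma_\infty,C_r(2n)\rangle$.
Slopes in the same $\Gamma(r;n)$-orbit give homotopic loops
\cite[Theorem~2.4]{LS1}. The complete answer is the following.

\begin{maintheorem}\label{thm:main}
Let $r\in\QQ$, let $n\in\frac12\ZZ$ with $n>1$, and put $\Gamma=\Gamma(r;n)$.
For $s,s'\in\QQQ$, the following hold in $\bS(r;n)$.
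\begin{enumerate}
\item The loop $\alpha_s$ is null-homotopic if and only if $s\in\Gamma\cdot\infty$.
It is torsion if and only if $s\in\Gamma\cdot r$.
\item If $s$ and $s'$ lie in different $\Gamma$-orbits, then $\alpha_s$ and
$\alpha_{s'}$ are not homotopic, with one exception. If $n=3/2$ and
$r=k+2\varepsilon/5$, where $k\in\ZZ$ and $\varepsilon=\pm1$, then the orbits of
$k+5\varepsilon/11$ and $k+3\varepsilon/4$ are different and give homotopic loops.
\item The loop $\alpha_s$ is peripheral if and only if $n=3/2$, $r\in\ZZ$ and
$s\in\Gamma\cdot(r+2/3)$.
\end{enumerate}
\end{maintheorem}

For non-integral $r$, we deduce this from a stronger theorem.
For integers $l\ge2$ and $m\ge3$, put
\[
H(r;l,m)=\pi_1(\bT)/\ncl{\beta_\infty^l,\ \beta_r^m},\qquad
\Gamma(r;l,m)=
\begin{cases}
\langle\Gamma_\infty,C_r(m)\rangle & (l=2),\\
\langle C_\infty(l),C_r(m)\rangle & (l\ge3).
\end{cases}
\]
Heckoid groups correspond to $(l,m)=(2,2n)$. Let $x$ and $y$ be the standard
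generators of $\pi_1(\bT)$, of slopes $0$ and $\infty$.

\begin{theorem}\label{thm:general}
Let $r\in\QQ-\ZZ$, $l\ge2$ and $m\ge3$. Let $s$ and $s'$ be slopes outside the
$\Gamma(r;l,m)$-orbits of $\infty$ and $r$, and let $a,b\ge1$.
The following hold in $H(r;l,m)$.
\begin{enumerate}
\item The element $\beta_s^a$ is neither trivial nor conjugate to a power of $[x,y]$.
\item Suppose that $s$ and $s'$ lie in different orbits. Then
$\beta_s^a\sim\beta_{s'}^b$ if and only if $m=3$ and $(l,r,s,s',b/a)$ is a row of
the table below, for some integer $p\ge2$. Here we may replace $(r,s,s')$ by
$(k+\varepsilon r,k+\varepsilon s,k+\varepsilon s')$ with $k\in\ZZ$ and
$\varepsilon=\pm1$, move $s$ and $s'$ within their orbits, and exchange $(s,a)$
with $(s',b)$. In each row, $s$ and $s'$ do lie in different orbits.
\end{enumerate}
\[
\begin{array}{c|c|c|c|c}
l&r&s&s'&b/a\\ \hline
2&2/5&5/11&3/4&1\\
2&1/p&3/(3p-2)&1&2\\
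2&1/p&1/(2p)&0&p\\
3&1/p&3/(3p-2)&3/2&1\\
3&1/p&1/(2p)&-1/p&1
\end{array}
\]
\end{theorem}

A change of basis exchanges the roles of $l$ and $m$. Thus the only pair of
exponents $l,m\ge2$ not covered is $(2,2)$, which is the case of link groups
treated in \cite{LSa,LSb}. When $l$ and $m$ are even, the theorem classifies, by
Lemma~\ref{lem:transfer}, the loops $\alpha_s$ in the exterior of $K(r)$ whose
upper and lower tunnels are singular of indices $l/2$ and $m/2$.

We now state the applications. By \cite[Section~6]{LS1}, the group
$\pi_1(\bO)/\ncl{\beta_\infty^2,\beta_r^{2n}}$ is a geometrically finite Kleinian
group whose parabolic locus is carried by the meridians. In particular, so is its
subgroup $G(r;n)$.

\begin{corollary}\label{cor:epi}
Let $r\in\QQ$, $s\in\QQQ$ and $n\in\frac12\ZZ$ with $n>1$.
There is an epimorphism $\pi_1(S^3-K(s))\to G(r;n)$ sending meridians to parabolic
transformations if and only if $s$ or $s+1$ lies in $\Gamma(r;n)\cdot\infty$.
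\end{corollary}

Let $\rho:\pi_1(\bT)\to PSL(2,\CC)$ be the representation given by this Kleinian
group. An \emph{end invariant} of $\rho$ is a limit in $\RR\cup\{\infty\}$ of
distinct slopes $s_i$ for which $|\tr\rho(\beta_{s_i})|$ is bounded \cite{TWZ}.
If $\rho(\beta_s)$ is loxodromic, with complex translation length $\ell(s)$ of
positive real part, put $\eta(s)=1/(1+e^{\ell(s)})$.

\begin{theorem}\label{thm:mcshane}
Let $r\in\QQ-\ZZ$ and $n\in\frac12\ZZ$ with $n>1$.
\begin{enumerate}
\item The set of end invariants of $\rho$ is the limit set of $\Gamma(r;n)$.
\item Let $s$ run over representatives of the $\Gamma(r;n)$-orbits in $\QQQ$ other
than those of $\infty$, $r$, $0$ and $1$. Then
\[
\eta(0)+\eta(1)+2\sum_s\eta(s)=-1,
\]
and the series converges absolutely.
\end{enumerate}
\end{theorem}

\section{Torus presentations and basic facts}\label{sec:presentation}

Let $s\in\QQ$ have denominator $d\ge1$, and let $Y=L(X)$ be a line of slope $s$
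which misses $\ZZ^2$. Reading its crossings with the lattice lines shows that
$\beta_s$ is represented by
\[
w_s=xy^{\epsilon_0}xy^{\epsilon_1}\cdots xy^{\epsilon_{d-1}},\qquad
\epsilon_i=\lfloor L(i+1)\rfloor-\lfloor L(i)\rfloor .
\]
We call the $\epsilon_i$ the \emph{labels} of $s$. They lie in
$\{\lfloor s\rfloor,\lceil s\rceil\}$, and their mean is $s$. They are
\emph{balanced}: the sums of two strings of consecutive labels of the same length
differ by at most $1$. With this notation,
\[
H:=H(r;l,m)=\langle x,y\mid y^l,\ w_r^m\rangle .
\]
Put $\hat H=\pi_1(\bO)/\ncl{\beta_\infty^l,\beta_r^m}$, and let $G$ be the image of
$\pi_1(\bS)$ in $\hat H$. Thus $G=G(r;n)$ when $(l,m)=(2,2n)$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item The image of $\pi_1(\bT)$ in $\hat H$ is isomorphic to $H$.
\item We have $\alpha_s\sim\alpha_{s'}$ in $G$ if and only if
$\beta_s^2\sim\beta_{s'}^2$ in $H$.
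\item If $\alpha_s^a$ is conjugate in $\hat H$ to the $b$-th power of a meridian,
then $\beta_s^{4a}\sim[x,y]^b$ in $H$. If $\beta_s\sim[x,y]$ in $H$, then $\alpha_s$
is the fourth power of a meridian in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covering transformations of $\bT\to\bO$ and $\bS\to\bO$ preserve every
unoriented loop $\beta_s$ and $\alpha_s$ up to isotopy, and they permute the
punctures. Hence $\beta_\infty^l$ and $\beta_r^m$ have the same normal closure in
$\pi_1(\bT)$ as in $\pi_1(\bO)$, which gives (1). For the same reason, both
conditions in (2) are equivalent to $\beta_s^2\sim\beta_{s'}^2$ in $\hat H$.
Assertion (3) follows likewise, because a meridian $\mu$ satisfies
$\mu^2\sim[x,y]$ in $\pi_1(\bO)$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Section~4]{LS1}}]\label{lem:orbit}
If $s$ and $s'$ lie in the same $\Gamma(r;l,m)$-orbit, then
$\beta_s\sim\beta_{s'}$ in $H$. The elements $\beta_\infty$ and $\beta_r$ have orders
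$l$ and $m$.
\end{lemma}

\begin{proof}
Extend $w_r$ to a basis $(w_r,z)$ of $\pi_1(\bT)$. The automorphism
$(w_r,z)\mapsto(w_r,zw_r^m)$ acts on slopes as a generator of $C_r(m)$, and it does
not change images in $H$. The same argument applies to $C_\infty(l)$ and, if $l=2$,
to $(x,y)\mapsto(x,y^{-1})$, which acts as $s\mapsto-s$. The orders can be read off
in the abelianization of $H$.
\end{proof}

The automorphism $(x,y)\mapsto(xy^k,y^{\varepsilon})$ changes each slope $s$ to
$k+\varepsilon s$, and all our statements are invariant under this change.
\emph{Until the end of Section~\ref{sec:proof1}, we assume that $r=q/p$ in lowest
terms and $0<q<p$.} Define $p_1$, $p_2$ and $t$ by
\[
0<p_2<p,\qquad qp_2\equiv-1\pmod p,\qquad p_1=p-p_2,\qquad t(s)=\frac1{ps-q}.
\]
The Farey neighbors of $r$ are the slopes with $t\in p_2+p\ZZ$, and $C_r(m)$ is
generated by $t\mapsto t+mp$. Fix integers $k_1,k_2\ge1$ with $k_1+k_2=m-1$, and
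define $r^\pm$ by
\[
t(r^-)=-(p_1+k_1p),\qquad t(r^+)=p_2+k_2p .
\]
Then $0<r^-<r<r^+<1$ and $t(r^+)-t(r^-)=mp$. Put $J=[0,1]$ if $l=2$ and
$J=[-1,l-1)$ if $l\ge3$, and let
\[
I=(\QQ\cap J)-[r^-,r^+).
\]

\begin{lemma}[{cf.\ \cite[Proposition~2.2]{LS3}}]\label{lem:domain}
Each $\Gamma(r;l,m)$-orbit in $\QQQ$ contains exactly one point of
$I\cup\{\infty,r\}$.
\end{lemma}

\begin{proof}
Let $R\subset\HH^2$ be bounded by the two vertical Farey edges over the endpoints of
$J$ and by the Farey edges $\langle r,r^\pm\rangle$. By Poincar\'e's polygon
theorem, $R$ is a fundamental polygon, and its ideal points are identified only by
the side pairings. Since $R$ is a union of Farey triangles, every slope is
equivalent to an ideal point of $R$.
\end{proof}

Call $s\in\QQ-\{r\}$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $t(r^-)\le t(s)\le t(r^+)$, and
\item[(A2)] every label of $s$ which is congruent to $0$ or $1$ modulo $l$ is equal to
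$0$ or $1$.
\end{enumerate}
All points of $I$ are admissible. The \emph{reflection} $(x,y)\mapsto(xy,y^{-1})$
replaces each slope $s$ by $1-s$ and each label $\epsilon$ by $1-\epsilon$.
It exchanges $p_1$ with $p_2$, and it preserves admissibility if we also exchange
$k_1$ with $k_2$.

\section{Small cancellation theory}\label{sec:sc}

\subsection{Basic definitions and preliminary facts}

Let $s$ and $s'$ be admissible, and let $a,b\ge1$. Suppose that one of the relations
\begin{equation}\label{eq:relations}
w_s^a=1,\qquad w_s^a\sim[x,y]^b,\qquad w_s^a\sim w_{s'}^b
\end{equation}
holds in $H$ but not in $H_0=\langle x,y\mid y^l\rangle$. The first two never hold in
$H_0$, as the exponent sum of $x$ shows.

The relation gives a map from a compact connected planar surface to the
presentation complex of $H_0$. One or two \emph{outer} boundary components read
the words in the relation. The other $N$ boundary components are \emph{inner}, and
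each reads $w_r^{\pm m}$. Choose the surface with $N$ minimal; then $N\ge1$.
Make the map transverse to the midpoint of the edge $x$, discard the closed curves
in the preimage of that point, and cap off the boundary components by disks.
We obtain a graph $M$ in $S^2$, whose \emph{vertices} are these disks and whose
\emph{edges} are the arcs of the preimage. Its \emph{faces} are the complementary
regions. A \emph{corner} is an arc of the boundary of a vertex between two
consecutive edges.

A vertex reading $[x,y]^{\pm b}$ is \emph{peripheral}, and all other vertices are
\emph{ordinary}. We use the same words for their corners. We always go around an
ordinary vertex in the direction in which it reads a positive power of $w_r$, $w_s$
or $w_{s'}$. Its \emph{sign} records whether this direction is clockwise, and its
corners carry the labels $\epsilon_i$.

The edges are co-oriented by $x$. So an edge between ordinary vertices joins
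vertices of opposite signs. Along the boundary of a face, the co-orientation
switches between inward and outward precisely at the ordinary corners.
So each face has an even number of ordinary corners.

A \emph{bigon} (resp.\ \emph{square}) is a disk face with exactly two (resp.\ four)
corners, all ordinary. The boundary of a disk face has trivial image in
$H_0/\ncl{x}=\ZZ/l\ZZ$. This has three consequences.
\begin{enumerate}
\item[(F1)] No disk face has just one corner.
\item[(F2)] The two labels of a bigon are congruent modulo $l$. By (A2), they are
equal if one of them is at an inner vertex.
\item[(F3)] The alternating sum of the labels of a square is divisible by $l$.
\end{enumerate}

At an inner vertex $D$, the edge $e$ corresponding to the $i$-th letter $x$, counted
from $0$, has \emph{position} $\theta_D(e)\in\{0,\dots,p-1\}$, the residue of $qi$
modulo $p$. Here $w_r$ is read from the line $Y=(qX+\frac12)/p$. If $e'$ follows $e$
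across a corner with label $\epsilon$, then
\begin{equation}\label{eq:theta}
\theta_D(e')=\theta_D(e)+q-p\epsilon .
\end{equation}
Since positions lie in $[0,p-1]$, either of the two positions determines $\epsilon$.
An edge of position $0$ is an \emph{$A$-mark} of $D$, and an edge of position $p-1$
is a \emph{$B$-mark}. There are $2m$ marks at $D$, and the two kinds alternate.
Each $B$-mark comes $p_2$ steps after an $A$-mark. The reflection replaces $\theta$ by
$p-1-\theta$, so it exchanges $A$ and $B$.

A \emph{band} is a maximal family of edges in which successive members bound a bigon.
Its edges occur in the same order at both of its ends. If a band closes up, we let it
start at an arbitrary edge; Corollary~\ref{cor:marks} will exclude this case.
A \emph{spoke} is a band joining an inner vertex to an ordinary outer vertex.

\begin{lemma}\label{lem:inner}
Along a band joining inner vertices $D$ and $E$, the difference
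$\theta_D-\theta_E$ is a nonzero constant. If it is positive, the band contains no
$A$-mark of $D$ and no $B$-mark of $E$. In particular, the band contains at most one
mark of $D$.
\end{lemma}

\begin{proof}
The difference is constant by (F2) and \eqref{eq:theta}. If it were zero, cutting
the surface along an edge of the band would merge the two boundary components into
a null-homotopic loop. Capping this loop off would decrease $N$.
The other assertions follow because positions lie in $[0,p-1]$ and marks alternate.
\end{proof}

Let $O$ be an ordinary outer vertex, say reading $w_s^a$, and let $L$ be the line
defining $w_s$. Number the edges at $O$ periodically by the integers, so that the
corner between $i$ and $i+1$ has label $\epsilon_i$. We regard spokes at $O$ as
intervals of integers. Put $g(i)=p\lfloor L(i)\rfloor-qi$. If the edge $i$ ends at an
inner vertex $D$, define its \emph{level} by
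\[
\lambda(i)=g(i)+\theta_D(i).
\]
Since $g(i+1)-g(i)=p\epsilon_i-q$, the level is constant along a spoke.
If $O$ has $P$ edges, then
\begin{equation}\label{eq:period}
\lambda(i+P)-\lambda(i)=P/t(s).
\end{equation}
The reflection replaces $\lambda$ by $-1-\lambda$.

Suppose that $s>r$. Let \emph{row $j$} be the set of points $(X,Y)\in\ZZ^2$ with
$pY-qX=j$. Their abscissas form the class of $jp_2$ modulo $p$. Let $z_j$ be the
largest abscissa of a point of row $j$ above $L$. The points of row $j$ with
$X\le z_j$ lie above $L$, and those with $X\ge z_j+p$ lie below $L$.
Define the integer $\nu_j$ and the \emph{window} $W_j$ by
\[
z_{j+1}-z_j=p_2+(\nu_j-1)p,\qquad W_j=\{i\in\ZZ\mid z_j<i<z_{j+1}+p\}.
\]

\begin{lemma}\label{lem:window}
Suppose that $s>r$.
\begin{enumerate}
\item We have $\nu_j\le k_2+1$, and any two of the $\nu_j$ differ by at most $1$.
If some $\nu_j\ge2$, then $s<1$ and the sequence $(z_j)$ is strictly increasing.
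\item Consider a spoke of level $j$ from $O$ to $D$, and continue its numbering
around $D$. Then the edge $i$ of $D$ is an $A$-mark if and only if $i\equiv z_j$, and a
$B$-mark if and only if $i\equiv z_{j+1}\pmod p$. Within the spoke, $A$-marks satisfy
$i>z_j$ and $B$-marks satisfy $i\le z_{j+1}$.
\item If the spoke has at least two marks, then it lies in $W_j$, and its marks form a
subword of $(BA)^{\nu_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line $L$ meets the line $pY-qX=j$ at an abscissa in $(z_j,z_j+p)$, and these
abscissas increase by $t(s)$ at each step. Hence $|z_{j+1}-z_j-t(s)|<p$. With (A1),
this gives the first sentence. If some $\nu_j\ge2$, then all $\nu_j\ge1$, and
$t(s)>p_2\ge t(1)$.

(2) The congruences follow from $\theta_D(i)\equiv j+qi\pmod p$. At an $A$-mark in the
spoke, $g(i)=j$, so the point $(i,\lfloor L(i)\rfloor)$ below $L$ lies in row $j$.
At a $B$-mark in the spoke, $g(i)+p=j+1$, so the point $(i,\lfloor L(i)\rfloor+1)$
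above $L$ lies in row $j+1$.

(3) The spoke has marks of both kinds. By (2), it contains an integer greater than
$z_j$ but does not contain $z_j$. Likewise it contains an integer at most $z_{j+1}$
but does not contain $z_{j+1}+p$. So it lies in $W_j$. The rule in (2) assigns the
word $(BA)^{\nu_j}$ to $W_j$.
\end{proof}

If $s<r$, the reflection gives the corresponding statements. In particular, the marks
of a spoke then form a subword of $(AB)^\nu$ with $\nu\le k_1+1$.
Since $k_1,k_2\le m-2$, and since an edge ending at a peripheral vertex is a band by
itself, we obtain the following.

\begin{corollary}\label{cor:marks}
At an inner vertex, a spoke contains at most $2m-2$ marks, and every other band
contains at most one mark. No band closes up.
\end{corollary}

For the last assertion, note that a closed band and its bigons would fill the
complement of two vertices. One of these is inner, since $N\ge1$, and the band would
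contain all of its $2m$ marks.

\subsection{Structure theorem}

\begin{theorem}[Structure Theorem]\label{thm:structure}
The graph $M$ has two outer vertices $O$ and $O'$, both ordinary. All bands at
them are spokes, and each spoke has at least two marks. Every face at $O$ other than a
bigon is a square whose corners lie, in cyclic order, at $O,D,E,D^+$ with $D$ and $D^+$
inner. The same is true at $O'$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] Every inner vertex has just two bands, a spoke to $O$ and a spoke to $O'$.
In each square at $O$, we have $E=O'$.
\item[(b)] Every inner vertex has one spoke, with $2m-2$ marks, and two other bands,
with one mark each. In each square at $O$, the vertex $E$ is inner and its spoke ends
at $O'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give weight $2$ to the peripheral corners and to the corners of bigons, and weight $1$
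to all other corners. Let $\deg v$ be the number of corners of weight $1$ at $v$.
For ordinary $v$, this is the number of bands at $v$. For a face $f$, let $\kappa(f)$
be $4\chi(f)$ minus the total weight of its corners. There are twice as many corners as
edges, so Euler's formula gives
\[
\sum_v(4-\deg v)+\sum_f\kappa(f)=8.
\]
By (F1) and the parity of the number of ordinary corners, $\kappa(f)\le0$.
Equality holds only for bigons, squares, disks with two ordinary corners and one
peripheral corner, and disks with just two peripheral corners.

For an inner vertex $D$, let $\sigma(D)$ be the number of its spokes and $\iota(D)$ the
number of its other bands. Let $V_0\le2$ be the number of outer vertices. Let $c$ be the
number of ends, at ordinary outer vertices, of bands which are not spokes.
The formula becomes
\begin{equation}\label{eq:euler}
\sum_{D}\bigl(4-\iota(D)-2\sigma(D)\bigr)+\sum_f\kappa(f)-c=8-4V_0 .
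\end{equation}
By Corollary~\ref{cor:marks}, $\iota(D)\ge2m\ge6$ if $\sigma(D)=0$, and $\iota(D)\ge2$ if
$\sigma(D)=1$. So no term on the left of \eqref{eq:euler} is positive.
Hence $V_0=2$ and all terms vanish. In particular, all faces are disks, so $M$ is
connected. Each inner vertex is either of \emph{type I}, with $(\sigma,\iota)=(2,0)$, or
of \emph{type II}, with $(\sigma,\iota)=(1,2)$. By Corollary~\ref{cor:marks}, the spokes
of a type I vertex have at least two marks each, and the marks of a type II vertex are
distributed as in (b).

Let $O$ be an ordinary outer vertex. Since $c=0$, all its bands are spokes. So a face at
$O$ other than a bigon has at least three ordinary corners, and it is a square
$O,D,E,D^+$ with $D$ and $D^+$ inner. The two sides of such a square at $D$, or at $D^+$,
belong to different bands. Hence $D$ has type I if and only if $E$ is outer, and the same
holds for $D^+$.

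Suppose that some neighbor of $O$ has type I. Going around $O$, we see that all its
neighbors have type I, and that their second spokes end at one ordinary outer vertex $O'$.
The same argument applies at $O'$. Thus $O$, $O'$ and their neighbors form a component of
$M$, hence all of $M$. Since $V_0=2$, we have $O'\ne O$, and (a) holds.

Otherwise we may assume that all inner vertices have type II. Then $E$ is inner and has
the same sign as $O$. Its spoke ends at an ordinary outer vertex $O'$ of the opposite
sign, and (b) holds.
\end{proof}

\begin{corollary}\label{cor:first}
The first two relations in \eqref{eq:relations} never hold in $H$.
\end{corollary}

From now on, $O$ reads $w_s^a$ and $O'$ reads $w_{s'}^b$.

\section{Technical lemmas}\label{sec:technical}

Consider a square $O,D,E,D^+$ as in Theorem~\ref{thm:structure}. Its sides are an edge
$e_1$ joining $O$ and $D$, an edge $f_2$ joining $D$ and $E$, an edge $e_2$ joining $E$
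and $D^+$, and an edge $f_1$ joining $D^+$ and $O$. We name $D$ and $D^+$ so that $f_1$
follows $e_1$ at $O$. By the co-orientation, each of the four corners then runs from an
edge $e_i$ to an edge $f_j$. Denote their labels by
$\epsilon_O,\epsilon_D,\epsilon_E,\epsilon_{D^+}$, and put
\[
\gamma=\epsilon_O+\epsilon_E-\epsilon_D-\epsilon_{D^+}.
\]
By (F3), $\gamma\in l\ZZ$. The \emph{jump} of the square at $O$ is
\begin{equation}\label{eq:jump}
\delta=\lambda(f_1)-\lambda(e_1)=\theta_{D^+}(f_1)-\theta_D(e_1)-q+p\epsilon_O .
\end{equation}
In case (a), the square also has a jump at $O'$, namely
$\delta'=\theta_D(f_2)-\theta_{D^+}(e_2)-q+p\epsilon_{O'}$.

\begin{lemma}\label{lem:jump}
\begin{enumerate}
\item In case {\rm (a)}, $\delta+\delta'=p\gamma$.
\item In case {\rm (b)},
$\delta+(\theta_D-\theta_E)(f_2)+(\theta_E-\theta_{D^+})(e_2)=p\gamma$.
\item If $s>r$, then $\delta\ge0$. In case {\rm (a)}, we even have $\delta\ge1$.
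\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) follow from \eqref{eq:jump} by applying \eqref{eq:theta} at the
inner corners.

Let $s>r$, and put $j=\lambda(e_1)$. The spoke to $D$ contains an $A$-mark $i$, and the
spoke to $D^+$ contains a $B$-mark $i'>i$. The line $L$ has passed above row $j$ at the
abscissa $i$, and it is still below row $j+\delta+1$ at $i'$. Since $pL(X)-qX$ is
increasing, $j<j+\delta+1$. So $\delta\ge0$.

Suppose that $\delta=0$ in case (a). By \eqref{eq:jump} and \eqref{eq:theta}, we get
$\epsilon_O=\epsilon_D$ and $\theta_{D^+}(f_1)=\theta_D(f_2)$, whence
$\epsilon_{D^+}=\epsilon_D$. Then $\epsilon_{O'}=\epsilon_D$ by (F3) and (A2). So
$\gamma=0$ and $\delta'=0$. The two successive spokes at $O$ therefore lie in one window,
and together they have at most $2m-2$ marks. The same holds at $O'$. But these four spokes
carry all the marks of $D$ and of $D^+$, which makes $4m$ marks. This is a contradiction.
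(If $D=D^+$, everything is counted twice.)
\end{proof}

\begin{lemma}\label{lem:full}
Suppose that $s>r$, that some spoke at $O$ has at least three marks, and that every square
at $O$ has $\epsilon_O=1$ and $\epsilon_D=\epsilon_{D^+}=0$.
\begin{enumerate}
\item Every spoke at $O$ fills the window of its level and has two or four marks.
Moreover, $p=qp_2+1$.
\item If all spokes at $O$ have four marks, then their number is $a$, and
\[
s=s^*:=\frac{2q+1}{2p+p_2-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:window}, some $\nu_j\ge2$ and $(z_j)$ is strictly increasing.
We claim that
\begin{equation}\label{eq:gap}
0\le j-g(i)\le p-1\qquad(i\in W_j).
\end{equation}
Indeed, the point $(i,\lfloor L(i)\rfloor)$ of row $g(i)$ is below $L$, and the next point,
in row $g(i)+p$, is above $L$. If $g(i)\ge j+1$, then $i\ge z_{g(i)}+p\ge z_{j+1}+p$.
If $g(i)+p\le j$, then $i\le z_{g(i)+p}\le z_j$. Both contradict $i\in W_j$.

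Let $u$ be the last edge of a spoke of level $j$ to $D$. If $u+1\in W_j$, then
$j-g(u+1)=\theta_D(u)+q-p\epsilon_O$ lies in $[0,p-1]$ by \eqref{eq:gap}. This forces
$\epsilon_O=\epsilon_D$, contrary to the hypothesis. The same reasoning applies to the
first edge of a spoke. So every spoke fills its window.

For two successive spokes, of levels $j$ and $j+\delta$, it follows that
\[
z_{j+\delta}-z_{j+1}=p-1 .
\]
Thus $\delta\ge2$. The $\delta-1$ steps of the sequence between these two terms are
positive, less than $p$, and congruent to $p_2$. So they all equal $p_2$, and
$\nu_{j+1}=1$. By Lemma~\ref{lem:window}(1), all $\nu_i$ are at most $2$. Also
$(\delta-1)p_2=p-1$. Since $qp_2\equiv-1\pmod p$, we get $\delta=q+1$ and $p=qp_2+1$.

(2) Every spoke has $2p+p_2-1$ edges, and every jump is $q+1$. By \eqref{eq:period},
$t(s)=(2p+p_2-1)/(q+1)$, which gives $s=s^*$. The fraction $s^*$ is in lowest terms,
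because $p(2q+1)-q(2p+p_2-1)=q+1$ is prime to $2q+1$. So each spoke accounts for one period
of $w_s^a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

We go through the possible shapes of $M$.

\begin{lemma}\label{lem:b}
In case {\rm (b)} of Theorem~{\rm\ref{thm:structure}}, we have $s=s'$.
\end{lemma}

\begin{proof}
By reflection, we may assume that $s>r$. Each spoke at $O$ has $2m-2\ge4$ marks, so
Lemma~\ref{lem:window} shows that these marks read $(BA)^{m-1}$ and that $0<s<1$.
Consider a square $O,D,E,D^+$. The band through $f_2$ follows the spoke of $D$, so it contains
a $B$-mark of $D$. The band through $e_2$ precedes the spoke of $D^+$, so it contains an
$A$-mark of $D^+$. By Lemma~\ref{lem:inner},
\begin{equation}\label{eq:order}
\theta_D(f_2)>\theta_E(f_2),\qquad \theta_E(e_2)>\theta_{D^+}(e_2).
\end{equation}
Lemma~\ref{lem:jump} now gives $\gamma>0$, so $\gamma\ge l\ge2$. All four labels are $0$ or
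$1$. Hence $\epsilon_O=1$ and $\epsilon_D=\epsilon_{D^+}=0$. By Lemma~\ref{lem:full}, $m=3$
and $s=s^*$.

By \eqref{eq:order} and Lemma~\ref{lem:inner}, the mark of $E$ in the band through $e_2$ is
a $B$-mark, and its mark in the next band, through $f_2$, is an $A$-mark. So the marks of
the spoke from $E$ to $O'$ read $BABA$. This is not a subword of $ABAB$, and therefore
$s'>r$. The first paragraph applies to $O'$ and gives $s'=s^*$.
\end{proof}

\begin{lemma}\label{lem:opposite}
In case {\rm (a)}, if $s>r>s'$, then $s=r^+$ and $s'=r^-$.
\end{lemma}

\begin{proof}
The two spokes of an inner vertex lie in windows with marks $(BA)^\nu$ and $(AB)^{\nu'}$,
where $\nu\le k_2+1$ and $\nu'\le k_1+1$. Together they carry $2m$ alternating marks, so they
cannot both contain all the marks of their windows. Hence $\nu+\nu'\ge m+1$. This forces
$\nu=k_2+1\ge2$ and $\nu'=k_1+1\ge2$. By Lemma~\ref{lem:window}(1), the sequence $(z_j)$ is
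strictly increasing, and so is its counterpart for $O'$ after reflection.

Consider a square, and let $e_1$ have number $u$ and level $j$. Put
\[
d_1=z_{j+1}+p-u\ge1,\qquad d_2=u-z_{j+\delta}\ge0;
\]
the inequalities hold because $u\in W_j$ and $u+1\in W_{j+\delta}$.
By Lemma~\ref{lem:window}(2), $D$ has a $B$-mark $d_1$ steps after $e_1$, and $D^+$ has an
$A$-mark $d_2$ steps before $e_2$. Since $\delta\ge1$,
\[
d_1+d_2=p-(z_{j+\delta}-z_{j+1})\le p,
\]
with equality only if $\delta=1$. Apply the same reasoning to $O'$ after reflection. It shows
that $D^+$ has an $A$-mark $d_1'\ge1$ steps after $e_2$, that $D$ has a $B$-mark $d_2'\ge0$ steps
before $e_1$, and that $d_1'+d_2'\le p$, with equality only if $\delta'=-1$.

Now $d_1+d_2'$ and $d_1'+d_2$ are distances between marks of the same kind, so they are positive
multiples of $p$. Both inequalities are therefore equalities. Thus $\delta=1$ and $\delta'=-1$ in
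every square. By \eqref{eq:period}, $O$ has $Nt(s)$ edges and $O'$ has $-Nt(s')$ edges. The total
number of edges is $Nmp$, so $t(s)-t(s')=mp$. The lemma follows from (A1).
\end{proof}

\begin{lemma}\label{lem:same}
In case {\rm (a)}, suppose that $s,s'>r$ and $s\ne s'$. Then $m=3$ and, up to reflection and
exchange of $O$ with $O'$, the tuple $(l,r,s,s',b/a)$ is a row of the table in
Theorem~{\rm\ref{thm:general}}.
\end{lemma}

\begin{proof}
Since $2m\ge6$, we may assume that some spoke at $O$ has at least three marks. Then $s<1$ by
Lemma~\ref{lem:window}, so $\epsilon_O\le1$ in every square. A spoke at $O'$ has at least two
edges, so $s'$ has a label $0$ or $1$. Hence $\epsilon_{O'}\le2$, and $\epsilon_{O'}\le1$ if $l=2$
by (A2). On the other hand, $p\gamma=\delta+\delta'>0$ by Lemma~\ref{lem:jump}, so $\gamma\ge l$.
It follows that $l\le3$ and that every square has
\[
\epsilon_O=1,\qquad \epsilon_{O'}=l-1,\qquad \epsilon_D=\epsilon_{D^+}=0 .
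\]
Thus Lemma~\ref{lem:full} applies, and $p=qp_2+1$.

We write strings of labels multiplicatively. By \eqref{eq:theta}, the labels at an inner vertex
from a $B$-mark to the next $A$-mark form the string
\[
U=1\,(0^{p_2-1}1)^{q-1},
\]
and those from an $A$-mark to the next $B$-mark form $0^{p_2}$. Let the spokes from an inner vertex
$D$ to $O$ and $O'$ have $2\nu(D)$ and $2\nu'(D)$ marks, so that $\nu(D)\in\{1,2\}$ and
$\nu(D)+\nu'(D)=m$. The first spoke fills its window. Hence the second starts at a $B$-mark and ends
at an $A$-mark. The cyclic string of labels at $O'$ is therefore the product, over the inner vertices
$D$, of the blocks
\begin{equation}\label{eq:block}
(U\,0^{p_2})^{\nu'(D)-1}\,U\,(l-1).
\end{equation}
In particular, it contains the three consecutive labels $1,\,l-1,\,1$.

\medskip\noindent
\textbf{Case 1.} \emph{$\nu'(D)\ge2$ for some $D$.}
Then $s'$ has the label $0$, so $l=2$. Since the string is balanced and contains $11$, it does not
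contain $00$. So $p_2=1$ and $U=1^{p-1}$. Lemma~\ref{lem:full} now applies to $O'$ as well. Thus
$\nu'(D)\in\{1,2\}$ for all $D$, and the labels at $O$ are given by \eqref{eq:block} with $\nu$ in place
of $\nu'$. The possible blocks are the \emph{short} block $1^p$ and the \emph{long} block $1^{p-1}01^p$.

If $m=4$, all blocks at $O$ and $O'$ are long, so $s=s'$. Otherwise $m=3$, and each inner vertex gives a
long block on one side and a short block on the other. Both kinds occur on both sides, so both strings
contain $1^{3p-1}$, and hence $1^{2p+1}$. Two successive long blocks would contain $01^{2p-1}0$, violating
balance. So long and short blocks alternate on both sides, and again $s=s'$. This contradicts the
hypothesis.

\medskip\noindent
\textbf{Case 2.} \emph{$\nu'(D)=1$ for all $D$.}
Then $\nu(D)=2$ for all $D$ and $m=3$. By Lemma~\ref{lem:full}(2), $s=s^*$ and $a=N$. The labels at $O'$
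form the string $(U\,(l-1))^N$.

If $q=1$, then $p_2=p-1$, $s=3/(3p-2)$ and $U=1$. We obtain $(s',b)=(1,2N)$ for $l=2$, and
$(s',b)=(3/2,N)$ for $l=3$.

If $p_2=1$, then $r=(p-1)/p$, $s=(2p-1)/(2p)$ and $U=1^{p-1}$. We obtain $(s',b)=(1,pN)$ for $l=2$, and
$(s',b)=((p+1)/p,N)$ for $l=3$. After reflection, these are the rows with $s=1/(2p)$.

If $q\ge2$ and $p_2\ge2$, then $U$ contains $0$, so $l=2$ and the string contains $111$. By balance, it
contains neither $00$ nor $010$. So $p_2=q=2$. Thus $r=2/5$, $s=5/11$, and the string is $(1011)^N$. This
gives $(s',b)=(3/4,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:general}}]
By Lemmas~\ref{lem:orbit} and~\ref{lem:domain}, we may assume that $s,s'\in I$. Assertion (1) is
Corollary~\ref{cor:first}.

Suppose that $s\ne s'$ and $w_s^a\sim w_{s'}^b$ in $H$. We check that this relation does not hold in the
free product $H_0$. If it did, the exponent sum of $x$ would exclude inversion, and the two cyclic strings
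of labels would agree modulo $l$. For $l=2$, all labels are $0$ or $1$. For $l\ge3$, the set of labels of a
slope in $J$ is $\{j\}$ or $\{j,j+1\}$ with $-1\le j\le l-2$, and such a set is determined by its image in
$\ZZ/l\ZZ$. In either case the strings would be equal, giving $s=s'$.

So Theorem~\ref{thm:structure} applies. Since $r^-\notin I$, Lemmas~\ref{lem:b} and~\ref{lem:opposite} show
that we are in case (a) and that $s$ and $s'$ lie on the same side of $r$. After a reflection if necessary,
Lemma~\ref{lem:same} gives a row of the table.

Conversely, let $m=3$. For $r=1/p$, the relation $(x^py)^3=1$ gives
\begin{align*}
w_{3/(3p-2)}&\sim (x^{p-1}yx^pyx^{p-1})\,y=x^{-1}y^{-1}x^{-1}y\sim xyxy^{l-1},\\
w_{1/(2p)}&\sim x^pyx^p=(yx^py)^{-1}\sim x^py^2 .
\end{align*}
The last words are $w_1^2$ and $w_0^p$ if $l=2$, and they represent $\beta_{3/2}$ and $\beta_{-1/p}$ if $l=3$.
For $r=2/5$ and $l=2$, the relation $(x^3yx^2y)^3=1$ gives
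\[
w_{5/11}\sim(x^2yx^2yx^3yx^2yx^2)\,y=(xyx^2yx)^{-1}y\sim xyx^2yxy\sim w_{3/4}.
\]
Finally, $(r^-,r^+)$ equals $(1/(p+1),\,2/(2p-1))$ for $r=1/p$, and $(3/8,\,3/7)$ for $r=2/5$. So in each row,
$s$ and $s'$ are different points of $I$. By Lemma~\ref{lem:domain}, they lie in different orbits, other than
those of $\infty$ and $r$.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:main}}\label{sec:proof2}

Put $l=2$ and $m=2n$. By Lemmas~\ref{lem:transfer} and~\ref{lem:orbit}, $\alpha_\infty$ is trivial and
$\alpha_r=\beta_r^2$ is torsion, and the class of $\alpha_s$ depends only on the orbit of $s$.

\medskip\noindent
\textbf{Case 1.} $r\notin\ZZ$.
By Theorem~\ref{thm:general}(1) and Lemma~\ref{lem:transfer}, a slope outside the orbits of $\infty$ and $r$ gives
a non-peripheral loop of infinite order. This proves (1) and (3). Assertion (2) follows from
Theorem~\ref{thm:general}(2) with $a=b=2$, because only the first row of the table has $l=2$ and $b/a=1$.

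\medskip\noindent
\textbf{Case 2.} $r\in\ZZ$.
We may assume that $r=0$, so that $H=\langle x\mid x^m\rangle*\langle y\mid y^2\rangle$. The group $\Gamma$ contains
$s\mapsto-s$, $s\mapsto s+2$ and $1/s\mapsto 1/s+m$. If $1<|s|<\infty$, we can decrease the absolute value of the
numerator of $s$ while fixing its denominator. If $0<|s|<2/m$, we can do the reverse. Hence every orbit meets
$\{\infty,0\}\cup[2/m,1]$.

For rational $s\in[2/m,1]$, we have
\[
w_s\sim x^{j_1}yx^{j_2}y\cdots x^{j_c}y,\qquad
j_i\in\{\lfloor1/s\rfloor,\lceil1/s\rceil\}\subset[1,m-1],
\]
and the mean of the $j_i$ is $1/s$. This word is cyclically reduced in the free product, so it has infinite order.
This proves (1).

Among such words and their powers, the cyclic sequence of exponents of $x$, taken in $[1,m-1]$, is a conjugacy
invariant. Inversion reverses it and replaces $j_i$ by $m-j_i$. So $w_s^2\sim w_{s'}^2$ with $s,s'\in[2/m,1]$
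implies $1/s=1/s'$ or $1/s+1/s'=m$. The second equality forces $s=s'=2/m$. This proves (2).

In a nonzero power of $[x,y]=xyx^{m-1}y$, the exponents $1$ and $m-1$ alternate. Such a power can be conjugate to a
power of $w_s$ only if $m=3$ and $1/s=3/2$. Conversely, for $m=3$ we have $w_{2/3}\sim xyx^2y=[x,y]$.
Now (3) follows from Lemma~\ref{lem:transfer}(3).
\qed

\section{Proofs of the applications}\label{sec:applications}

These deductions follow the ones made in \cite{LS2} for even Heckoid groups and in \cite{LSc} for link groups.

\begin{proof}[Proof of Corollary~{\rm\ref{cor:epi}}]
Sufficiency is \cite[Theorem~2.3]{LS1}. Conversely, such an epimorphism sends the upper meridian pair of $K(s)$ to a
parabolic generating pair of $G(r;n)$. By \cite[Theorem~1.2(2)]{ALSS}, a Heckoid group has only one such pair, up to
order, inversion of the members and simultaneous conjugation. So, up to conjugation, the epimorphism is induced by the
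natural map $F(\mu_1,\mu_2)\to G(r;n)$ from the group of the upper tangle, preceded by an automorphism which permutes
$\{\mu_1^{\pm1},\mu_2^{\pm1}\}$. These automorphisms come from the $\pi$-rotations of the tangle, which preserve all
slopes, and from the half twist, which adds $1$ to each slope. Hence $\alpha_s$ or $\alpha_{s+1}$ is trivial in
$G(r;n)$. Main Theorem~\ref{thm:main}(1) completes the proof.
\end{proof}

For Theorem~\ref{thm:mcshane}, assume that $0<r<1$ and use the set $I$ for $(l,m)=(2,2n)$. Lift $\rho$ to $SL(2,\CC)$
and put $\phi(s)=\tr\rho(\beta_s)$. This is a Markoff map in the sense of \cite{Bowditch}, and $\phi(\infty)=0$.

\begin{lemma}\label{lem:proper}
For $s\in I$, we have $\phi(s)\notin[-2,2]$. For each $C>0$, only finitely many $s\in I$ satisfy $|\phi(s)|\le C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:general}(1) and Lemma~\ref{lem:transfer}, $\rho(\beta_s)$ has infinite order and is not parabolic.
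So it is loxodromic. A geometrically finite group has only finitely many loxodromic conjugacy classes with translation
length below a given bound. By Main Theorem~\ref{thm:main}(2), each class is represented by $\alpha_s$ for at most two
$s\in I$.
\end{proof}

For the side $\langle s_1,s_2\rangle$ of a Farey triangle $\langle s_0,s_1,s_2\rangle$, put
\[
\psi=\frac{\phi(s_0)}{\phi(s_1)\phi(s_2)} .
\]
When they are defined, the three values of $\psi$ in one triangle add up to $1$, and so do the two values of $\psi$ on
one edge. We use the following result of Bowditch \cite{Bowditch}, in the form recalled in \cite[Section~4]{LSc}.

\begin{proposition}\label{prop:bowditch}
Let $\Delta$ be the closed interval bounded by $s_1$ and $s_2$ which does not contain $s_0$. Suppose that
$\phi(s)\notin[-2,2]$ for all slopes $s\in\Delta$, and that $|\phi(s)|\le2$ for only finitely many of them. Then
\[
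\psi=\eta(s_1)+\eta(s_2)+2\sum_{s\in\operatorname{int}\Delta}\eta(s),
\]
and the series converges absolutely.
\end{proposition}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:mcshane}}]
(1) By Lemmas~\ref{lem:orbit}, \ref{lem:domain} and~\ref{lem:proper}, the set $\{s\in\QQQ\mid|\phi(s)|\le C\}$ is a
finite union of $\Gamma(r;n)$-orbits. So it accumulates only in the limit set. Conversely, the limit set is perfect, the
orbit of $\infty$ is dense in it, and $\phi$ vanishes on this orbit.

(2) Let $R$ be as in the proof of Lemma~\ref{lem:domain}. Let $\Pi$ be the union of those Farey triangles in $R$, other
than $\langle\infty,0,1\rangle$, which meet the geodesic from $\infty$ to $r$ or have $r$ as a vertex. This is a finite
ideal polygon. Its sides are $\langle0,1\rangle$, the two edges $\langle r,r^\pm\rangle$, and edges which subdivide
$[0,r^-]$ and $[r^+,1]$. The map $\phi$ does not vanish at any vertex of $\Pi$, by Lemma~\ref{lem:proper} and because
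$\beta_r$ has order $2n\ge3$. So the values of $\psi$ on the sides of $\Pi$, computed from inside, add up to $1$.

The side $\langle0,1\rangle$ contributes $1$, since $\phi(\infty)=0$. A generator of $C_r(2n)$ carries the inner side of
$\langle r,r^-\rangle$ to the outer side of $\langle r,r^+\rangle$. It is induced by an automorphism of $\pi_1(\bT)$ which
preserves $\rho$, and $\psi$ does not depend on the lift of $\rho$. Hence these two sides together contribute $1$. The
remaining sides therefore contribute $-1$.

Proposition~\ref{prop:bowditch} applies to each remaining side, by Lemma~\ref{lem:proper}. In the resulting sum, the slopes
$0$, $1$, $r^-$ and $r^+$ occur once, and every other slope in $[0,r^-]\cup[r^+,1]$ occurs twice. Since
$\eta(r^-)=\eta(r^+)$, the identity follows from Lemma~\ref{lem:domain}.
\end{proof}

\end{document}
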